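\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathbf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mech}{\mathsf M}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\pay}{\operatorname{pay}}
\newcommand{\one}[1]{\mathbf 1[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\laj}{\ell^{a\to j}}

\title{Near-Optimal Procurement with an Unknown Cost Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A buyer must obtain a combinatorial structure from $n$ sellers, none of them indispensable, whose costs are independent with a common, unknown distribution. We give a deterministic truthful mechanism whose expected payment is at most an absolute constant times that of the best mechanism designed with full knowledge of the distribution. This holds for \emph{every} distribution, provided that some third of the items does not suffice to build a structure; paths, spanning trees, matchings and Steiner trees in simple graphs are all covered. For regular distributions it holds for \emph{every} set system. The Vickrey--Clarke--Groves auction can lose a power of $n$ in both cases. With neither hypothesis, we show that the best possible ratio has order exactly $\sqrt n$. The mechanism can be run on top of any approximation algorithm for finding a cheapest structure.
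\end{abstract}

\maketitle

\section{Introduction and outline}

Consider a buyer who needs a route through a network. There are two disjoint routes with $m$ edges each, every edge belongs to a different seller, and the sellers' private costs are independent $U(0,1)$ variables. The Vickrey--Clarke--Groves (VCG) auction elicits the true costs and takes the cheaper route. But it pays each edge of that route its cost plus the whole difference between the two routes, so the expected bill has order $m^{3/2}$. A buyer who knows the distribution can pay just $m$, by offering $1$ for each edge of one route. Is this saving due to the knowledge, or could a better auction achieve it with no knowledge at all?

Overpayment in truthful procurement has been studied in three ways. For worst-case costs, large overpayment is unavoidable \cite{AT,ESS}, and the theory of frugal mechanisms \cite{KKT,CEGP,KSM} minimizes a worst-case ratio that can be of order $n$. For random costs with a known distribution, Myerson's theory \cite{Mye} identifies the cheapest mechanism. Elkind, Sahai and Steiglitz \cite{ESS} worked this out for paths, and found separations from VCG like the one above. Finally, the VCG auction, which needs no distribution, has been analyzed for particular random costs. Following \cite{CFMS}, Janson and Sorkin \cite{JS} showed that with i.i.d.\ uniform costs it pays on average at least twice the minimum cost, and exactly twice for a bridgeless matroid. They also treated some other distributions.

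We show that one mechanism, using no information about the distribution, comes within a constant factor of the fully informed optimum (Theorem~\ref{Tmain}). In the usual network problems the common distribution is arbitrary: it may have atoms, gaps and heavy tails. The mechanism rounds the bids to powers of two, gives each item a weight computed from the histogram of the rounded bids, and finds a light structure.

The closest earlier results concern \emph{selling}. There, constant-factor guarantees without a prior go back to Bulow and Klemperer \cite{BK} and Dhangwatnotai, Roughgarden and Yan \cite{DRY}. They extend to downward-closed systems through random sampling \cite{DHY} and consensus estimates \cite{HH}. Our weights are a version of the empirical virtual values used in \cite{DHY,HH}. Those mechanisms rely on the freedom to turn bidders away, however, and a seller cannot approximate the optimum without restricting the distribution (see \cite{RS}). Work on procurement without priors in which the buyer chooses how much to buy \cite{CFHK,BHM} has a similar freedom. A buyer who must obtain a structure has none. Minooei and Swamy \cite{MS}, who treat known distributions, observe that discarding even one seller can increase the payment without bound. We know of no earlier constant-factor guarantee for general set systems with an unknown distribution.

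The main difficulty is that the optimal payment may come almost entirely from exponentially unlikely events (Example~\ref{Erare}), on which the bids look nothing like a typical sample. It is therefore not enough to learn the distribution with high probability. We compare each bid profile with those obtained from it by raising a single bid.

\subsubsection*{Outline}
Section~\ref{Smech} defines the mechanism and Section~\ref{Smain} states the results. Section~\ref{Sopt} bounds the optimal payment from below by virtual costs. Section~\ref{Sraise} bounds our payment from above by weights, using a maximal inequality that is the heart of the proof. Section~\ref{Sweights} compares weights with virtual costs, and Section~\ref{Spf} completes the proof of the main theorem. Section~\ref{Sgeneral} treats the remaining set systems, and Section~\ref{SEx} gives examples.

\section{Mechanism, weights, and prices}\label{Smech}

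Let $A$ be a set of $n$ \emph{items}, each with its own seller, and let $\cS$ be a family of nonempty subsets of $A$, the \emph{structures}. We always assume that the system is \emph{monopoly-free}: every item is avoided by some structure. The costs $c(a)$, $a\in A$, are independent with a common distribution $F$ on $(0,\infty)$. For a function $g$ on items we write $g(T)=\sum_{a\in T}g(a)$.

A \emph{mechanism} receives a bid from each seller, buys a set of items containing a structure, and makes payments. Surplus items may be bought and discarded. A seller's utility is the payment received, less the cost of the item if it is bought. The mechanism is \emph{truthful} if, whatever the other bids, bidding the true cost maximizes a seller's utility and makes it nonnegative. For randomized mechanisms this refers to expected utility.

Our benchmark $\OPT(F)$ is the infimum of the expected total payment over a larger class of mechanisms. They may be randomized and depend on $F$. They need satisfy the two conditions of truthfulness only on average over the other sellers' costs, and only for costs and bids in the support of $F$.

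We now define our mechanism. The \emph{level} of an item with bid $c(a)$ is $\ell(a)=\lceil\log_2c(a)\rceil$. For a \emph{profile} $\ell\in\mathbb Z^A$, let
\[
N_j=|\{a:\ell(a)=j\}|,\qquad M_j=|\{a:\ell(a)\le j\}|,\qquad R_j=2^jh(M_j).
\]
We call $(N_j)$ the \emph{histogram}. Our main mechanism $\Mech$ uses $h(m)=m$, so that $R_j$ is the expense of offering the price $2^j$ to everyone. A variant $\widetilde\Mech$, needed only for Theorem~\ref{Tsqrt}, uses $h(m)=\sqrt{nm}$. In both cases $m\le h(m)\le n$. The \emph{weight} of an item is
\begin{equation}\label{weight}
w(a)=R_{\ell(a)}/N_{\ell(a)},
\end{equation}
and we put $W=\min_{S\in\cS}w(S)$.

Fix $\alpha\ge1$ and any rule that assigns to each profile a structure $S(\ell)$ with $w(S(\ell))\le\alpha W$. If running time is of no concern, take $\alpha=1$. Let $\laj$ denote $\ell$ with the level of $a$ changed to $j$. The \emph{price} of $a$ is
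\begin{equation}\label{price}
p(a)=\max\{2^j: j\in\mathbb Z,\ a\in S(\laj)\},
\end{equation}
or $0$ if there is no such $j$. \emph{The mechanism buys each item whose bid is at most its price, and pays that price.}

The maximum exists, since $a\in S(\laj)$ implies $2^j\le\alpha n^2\max_{e\ne a}2^{\ell(e)}$. The price $p(a)$ does not depend on the bid of $a$, so the mechanism is truthful. Every $a\in S(\ell)$ has $p(a)\ge2^{\ell(a)}$, so a structure is always bought. Only levels $j\ge\ell(a)$ need be tried, so the number of calls to the rule $S$ is polynomial in the binary length of the input. The total payment satisfies
\begin{equation}\label{pay}
\pay\le\sum_j\sum_{a:\ell(a)\le j}2^j\,\one{a\in S(\laj)}.
\end{equation}

Two simple facts will be used repeatedly. First, $R_{j+1}\ge2R_j$, so
\begin{equation}\label{geom}
\sum_jR_j\one{R_j\le y}\le2y\qquad(y>0).
\end{equation}
Second, suppose that $a$ is \emph{raised} to a level $j\ge\ell(a)$, and let primes refer to $\ell'=\laj$. Then $R'_i\le R_i$ for all $i$, with equality for $i\ge j$. The only count $N_i$ that can fall is that of the level of $a$, and it falls by at most one. Hence
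\begin{equation}\label{stable}
w'(e)\le2w(e)\qquad(e\ne a).
\end{equation}

\section{Main results}\label{Smain}

A \emph{cut} is a set of items that meets every structure. It is \emph{small} if it has at most $2n/3$ items. Thus a system lacks a small cut only if every set of at least $n/3$ items contains a structure.

As usual, $F$ is \emph{regular} if it has a density $f$, positive on an interval and zero elsewhere, and the \emph{virtual cost}
\[
\varphi(x)=x+F(x)/f(x)
\]
is nondecreasing on that interval. Uniform, exponential and Beta $B(\gamma,1)$ distributions are regular.

\begin{theorem}\label{Tmain}
There is an absolute constant $C$ such that, for every monopoly-free set system and every distribution $F$,
\begin{equation}\label{main}
\E\pay(\Mech)\le C\alpha\OPT(F),
\end{equation}
provided that at least one of the following holds:
\begin{enumerate}
\item[(i)] the system has a small cut;
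\item[(ii)] $F$ is regular.
\end{enumerate}
With neither hypothesis, we still have
\begin{equation}\label{additive}
\E\pay(\Mech)\le C\alpha\bigl(\OPT(F)+\E\max_{a}c(a)\bigr).
\end{equation}
\end{theorem}

The proof gives $C=3\cdot10^5$; we have not tried to make this small.

\begin{corollary}\label{Cgraph}
Consider a monopoly-free auction for an $s$--$t$ path, a spanning tree, a perfect matching or a Steiner tree in a simple graph, or for a vertex cover, with $n\ge3$ items. There is a deterministic, truthful, polynomial-time mechanism whose expected payment is $O(\OPT(F))$ for every $F$.
\end{corollary}

\begin{proof}
In the edge problems there are two vertices that every structure touches. One of them has degree at most $(n+1)/2\le2n/3$, and its edges form a cut. For vertex cover, the ends of any edge form a cut. Each problem has a standard polynomial-time algorithm with $\alpha\le2$.
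\end{proof}

\begin{corollary}\label{Csample}
Given $\lceil n/2\rceil$ independent samples from $F$, a truthful mechanism achieves expected payment $O(\OPT(F))$ for every monopoly-free system and every $F$.
\end{corollary}

\begin{proof}
Treat the samples as the bids of extra items belonging to no structure. Then $A$ is a small cut in the enlarged system, and $\OPT(F)$ has not increased.
\end{proof}

Without samples, the hypotheses of Theorem~\ref{Tmain} cannot both be dropped, and we can say exactly what is lost.

\begin{theorem}\label{Tsqrt}
For every monopoly-free system and every $F$,
\begin{equation}\label{sqrtup}
\E\pay(\widetilde\Mech)\le C\alpha\sqrt n\,\OPT(F).
\end{equation}
Conversely, suppose that $n\ge4$ and the buyer needs any one of the $n$ items. For every truthful mechanism, even a randomized one, there is a finitely supported $F$ for which its expected payment is at least $c_0\sqrt n\,\OPT(F)$, where $c_0>0$ is an absolute constant.
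\end{theorem}

\section{A lower bound on the optimal payment}\label{Sopt}

Let $F_j=F(2^j)$ and $f_j=F_j-F_{j-1}$. Call level $j$ \emph{null} if $f_j=0$. For the other levels define
\begin{equation}\label{psi}
u_j=\frac{2^jF_j}{f_j},\qquad
\psi_j=\frac{2^jF_j-2^{j-1}F_{j-1}}{f_j}=2^j\Bigl(1+\frac{F_{j-1}}{2f_j}\Bigr).
\end{equation}
Here $\psi_j$ is the virtual cost for the rounded distribution, and the weight used by $\Mech$ is the empirical version of $u_j$. Note that
\begin{equation}\label{upsi}
2^j\le\psi_j\le u_j\le2\psi_j.
\end{equation}
Write $u(a)=u_{\ell(a)}$, $\psi(a)=\psi_{\ell(a)}$, and
\[
V=\min_{S\in\cS}\psi(S).
\]
The next lemma is Myerson's argument \cite{Mye}, adapted to rounding.

\begin{lemma}\label{Lopt}
For every $F$ we have $\E V\le2\OPT(F)$. If $F$ is regular, then also $\E\min_{S\in\cS}\sum_{a\in S}\varphi(c(a))\le\OPT(F)$.
\end{lemma}

\begin{proof}
Fix a mechanism admitted by the benchmark, and a seller. For $c$ in the support of $F$, let $y(c)$ and $g(c)$ be the probability of a sale and the expected payment when the seller bids $c$. Truthfulness makes $y$ nonincreasing. For $0<s<1$ let $I_s=\{c:y(c)>s\}$, an initial segment of the support, and let $p_s=\sup I_s$, with $\sup\emptyset=0$.

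The function $U(z)=\max\{0,\sup_c(g(c)-zy(c))\}$ is convex, nonnegative and nonincreasing. On the support it equals the truthful utility, and it has subgradient $-y(c)$ at $c$. Thus $-U'(z)>s$ at every point of differentiability $z<p_s$, and so $U(c)\ge\int_0^1(p_s-c)_+\,ds$. It follows that
\[
g(c)=cy(c)+U(c)\ge\int_0^1p_s\one{c\in I_s}\,ds.
\]

Now let $c$ have distribution $F$. Suppose that $I_s\ne\emptyset$ and that $p_s$ has level $j$. Then $\Pr(c\in I_s)=F_{j-1}+\rho f_j$ for some $\rho\in[0,1]$. By telescoping,
\begin{align*}
\E\bigl(\psi_{\lceil\log_2c\rceil}\one{c\in I_s}\bigr)
&\le(1-\rho)2^{j-1}F_{j-1}+\rho2^jF_j\\
&\le2^j\Pr(c\in I_s)\le2p_s\Pr(c\in I_s).
\end{align*}
Integrate over $s$ and sum over sellers. The expected $\psi$-value of the set bought is at most twice the expected payment, and this set contains a structure. In the regular case use instead
\begin{equation}\label{myerson}
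\int_0^x\varphi\,dF=xF(x),
\end{equation}
valid for $x$ in the support.
\end{proof}

\section{Raising one bid}\label{Sraise}

This section applies to both $\Mech$ and $\widetilde\Mech$. Let $w_1\le\dots\le w_n$ be the sorted weights, and put $w_{n+1}=\infty$. Let $\pi:A\to\{1,\dots,n\}$ be a uniformly random ranking, independent of the costs. The \emph{bottleneck rank} $b$ is the least $r$ such that $\{a:\pi(a)\le r\}$ contains a structure. Since the system is monopoly-free, $1\le b\le n-1$. Put
\[
\eps_b=\max_{1\le m\le n}\frac{\min(m,b)}{h(m)},
\]
which is $1$ for $\Mech$ and $\sqrt{b/n}$ for $\widetilde\Mech$. Our goal is the following bound.

\begin{theorem}\label{Tpay}
For every monopoly-free system and every $F$,
\[
\E\pay\le244\alpha\bigl(6\,\E W+\E(\eps_bw_{b+1})\bigr).
\]
\end{theorem}

We work with the shuffled optimum
\[
v(\ell)=\min_{S\in\cS}\sum_{a\in S}w_{\pi(a)}.
\]
For any exchangeable random profile, $v$ and $W$ have the same conditional distribution given the histogram. The advantage of $v$ is that raising one bid shifts each rank by at most one.

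\begin{lemma}\label{Lshift}
There is a function $v_0$ of $\ell$ and $\pi$ with $\E v_0\le6\,\E W$ such that the following holds. Put $v_1=v_0+2w_{b+1}$ and
\[
\beta(s)=\one{\alpha v_0\ge s}+\eps_b\one{\alpha v_1\ge s}.
\]
Then for all $\ell$, $\pi$, $j$ and $s$,
\begin{equation}\label{beta}
\sum_{a:\ell(a)\le j}2^j\,\one{\alpha v(\laj)\ge s}\le\beta(s)R_j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell$. Choose a structure $S_\pi$ attaining $v$ by a rule depending only on the vector $(w_{\pi(a)})_{a\in A}$, and let $\tau\ge b$ be its largest rank. Define
\[
z_r=\min(w_{r+1},\,w_1+\dots+w_r),\qquad v_0=2(v+z_\tau).
\]

Let $\xi_r$ be the probability that $S_\pi$ contains the item of rank $r$. We claim that $\xi_r\ge\xi_{r+1}$. If $w_r=w_{r+1}$, the two are equal by symmetry. Otherwise exchange these two weights. This leaves the expected optimum unchanged, and changes the expected weight of $S_\pi$ by $(\xi_r-\xi_{r+1})(w_{r+1}-w_r)$, which must therefore be nonnegative.

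For every $k$ we have
\[
\sum_{r\le k}z_r\le(w_2+\dots+w_k)+(w_1+\dots+w_k)\le2\sum_{r\le k}w_r.
\]
Summation by parts now gives
\[
\E_\pi z_\tau\le\sum_r\xi_rz_r\le2\sum_r\xi_rw_r=2\,\E_\pi v.
\]
Hence $\E v_0\le6\,\E W$.

Next raise $a$ to level $j$. By \eqref{stable}, $w'_r\le2w_{r+1}$ for every $r$. Using $S_\pi$ and telescoping, we get $v'\le2(v+w_{\tau+1})$. If $\tau=b$, this shows that $v'\le v_1$. If $\tau>b$, a structure within the first $b$ ranks also gives
\[
v'\le2(w_2+\dots+w_{b+1})\le2(w_1+\dots+w_\tau),
\]
and so $v'\le v_0$.

Let $L$ consist of $b$ items of smallest weight in $\ell$. If $a\notin L$, then $w'_r\le2w_r$ for $r\le b$, so $v'\le2v$ when $\tau=b$. Thus $v'\le v_1$ always, and $v'\le v_0$ when $a\notin L$. Since $2^jM_j\le R_j$ and $2^j\min(M_j,b)\le\eps_bR_j$, this proves \eqref{beta}.
\end{proof}

Raising a bid is also a change of measure. If $j$ is not null and $g\ge0$, independence gives
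\begin{equation}\label{change1}
\E\sum_{a:\ell(a)=i}g(a,\laj)=\frac{f_i}{f_j}\,\E\sum_{a:\ell(a)=j}g(a,\ell).
\end{equation}
Summing over $i\le j$, we obtain
\begin{equation}\label{change}
\E\sum_{a:\ell(a)\le j}2^jg(a,\laj)=u_j\,\E\sum_{a:\ell(a)=j}g(a,\ell).
\end{equation}
In particular, the non-null levels contribute $\E u(S(\ell))$ to the expectation of the right side of \eqref{pay}. We must therefore control the factor by which $w$ underestimates $u$, at all relevant levels simultaneously and on events of arbitrarily small probability.

Fix $t>0$ and write $Q_j=\max(R_j,t)$. Define
\[
x_j=\frac{u_j}{Q_j}\Bigl(N_j-\frac{R_j}{2t}\Bigr)_+,\qquad
X_t=\max_jx_j,\qquad
Y_t=\sum_{j:R_j\le t}N_ju_j,
\]
where null levels contribute $0$. Suppose that $w(T)\le t$. If $a\in T$ has a level $j$ with $R_j>t$, then $N_j\ge R_j/t$, so $x_j\ge u(a)/(2w(a))$. Consequently
\begin{equation}\label{uT}
w(T)\le t\quad\Longrightarrow\quad u(T)\le Y_t+2tX_t.
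\end{equation}

\begin{lemma}[Maximal inequality]\label{Lmax}
Let $\cA$ be a set of profiles and $\beta\ge0$ a function of the profile such that
\[
\sum_{a:\ell(a)\le j}2^j\,\one{\laj\in\cA}\le\beta R_j
\qquad\text{for all $\ell$ and $j$.}
\]
Then $\E(Y_t\one{\cA})\le2t\,\E\beta$ and $\E(X_t\one{\cA})\le14\,\E\beta$.
\end{lemma}

\begin{proof}
Raising an item to level $j$ does not change $R_j$. So \eqref{change} and \eqref{geom} give
\[
\E(Y_t\one{\cA})\le\E\sum_j\beta R_j\one{R_j\le t}\le2t\,\E\beta.
\]

Write $X=X_t$ and $m_j=\max_{i>j}x_i$, and read $0/0$ as $0$. Telescoping gives $X^2=\sum_j(x_j^2-m_j^2)_+$, whence
\[
X\le2\sum_j\frac{x_j(x_j-m_j)_+}{X}.
\]
Apply \eqref{change} to each non-null level. With primes referring to $\ell'=\laj$,
\begin{equation}\label{max1}
\E(X\one{\cA})\le2\,\E\sum_j\sum_{a:\ell(a)\le j}2^j\,\one{\ell'\in\cA}\,
\frac{x'_j(x'_j-m'_j)_+}{u_jN'_jX'}.
\end{equation}

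We bound the last fraction uniformly in $a$. We have $m'_j=m_j$ and $x'_j\le x_j+u_j/Q_j$. Also $x'_j\le u_jN'_j/Q_j$ and $x'_j\le X'$. Finally, $x'_j>0$ implies $N'_j\ge\max(1,R_j/(2t))$. Therefore
\begin{equation}\label{max2}
\frac{x'_j(x'_j-m'_j)_+}{u_jN'_jX'}
\le\frac1{Q_j}\left(\frac{(x_j-m_j)_+}{X'}+\min\Bigl(1,\frac{2t}{R_j}\Bigr)\right).
\end{equation}

The quantity $x_i$ is nondecreasing in $N_i$ and nonincreasing in $R_i$. Thus the raise can decrease $x_i$ only if $i=\ell(a)<j$. Choose a level $i_0$, depending only on $\ell$, with $x_{i_0}=X$. If $j\le i_0$, then $X'\ge X$. If $j>i_0$, then $X'\ge m_{i_0}$, whether or not $\ell(a)=i_0$. So $(x_j-m_j)_+/X'\le\gamma_j$, where
\[
\gamma_j=
\begin{cases}
(x_j-m_j)_+/X,&j\le i_0,\\
(x_j-m_j)_+/m_{i_0},&j>i_0.
\end{cases}
\]
These numbers do not depend on $a$, and $\sum_j\gamma_j\le2$ by telescoping.

Insert this and \eqref{max2} into \eqref{max1}, and use the hypothesis:
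\[
\E(X\one{\cA})\le2\,\E\Biggl(\beta\Bigl(2+\sum_{j:R_j>0}\min\Bigl(\frac{R_j}t,\,1,\,\frac{2t}{R_j}\Bigr)\Bigr)\Biggr).
\]
As $R_{j+1}\ge2R_j$, the ranges $R_j\le t$, $t<R_j\le2t$ and $R_j>2t$ contribute at most $2$, $1$ and $2$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpay}]
Let $t$ range over the integer powers of $2$. Apply \eqref{uT} to $S(\ell)$ with $t/2<\alpha W\le t$. Since $X_t$ and $Y_t$ depend only on the histogram, we may replace $W$ by $v$, obtaining
\[
\E u(S(\ell))\le\sum_t\E\bigl((Y_t+2tX_t)\one{\alpha v\ge t/2}\bigr).
\]
Condition on $\pi$ and apply Lemma~\ref{Lmax} with $\beta=\beta(t/2)$ from Lemma~\ref{Lshift}. This gives
\begin{equation}\label{nonnull}
\E u(S(\ell))\le30\sum_tt\,\E\beta(t/2)\le120\alpha\,\E(v_0+\eps_bv_1).
\end{equation}

It remains to treat the null levels $j$ in \eqref{pay}. Almost surely $a$ is alone at level $j$ in $\laj$, and so has weight $R_j(\laj)$. The expected contribution of level $j$ is thus at most
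\[
2^jF_j\sum_a\Pr\bigl(R_j(\laj)\le\alpha W(\laj)\bigr).
\]
When $a$ is uniformly random the profile $\laj$ is exchangeable, so we may again replace $W$ by $v$. The expression then equals
\[
\E\sum_{a:\ell(a)\le j}2^j\,\one{\alpha v(\laj)\ge R_j(\ell)},
\]
which by \eqref{beta} is at most $\E(\beta(R_j)R_j)$. By \eqref{geom}, the sum over $j$ is at most $2\alpha\,\E(v_0+\eps_bv_1)$.

Add this to \eqref{nonnull}, and use $v_0+\eps_bv_1\le2(v_0+\eps_bw_{b+1})$ and $\E v_0\le6\,\E W$.
\end{proof}

\section{Weights and virtual costs}\label{Sweights}

From now on $w$ and $R_j=2^jM_j$ refer to $\Mech$, and all levels considered are non-null. We bound the two terms in Theorem~\ref{Tpay} in turn. Let
\[
H=\max\{w(T):T\subseteq A,\ \psi(T)\le V\},
\]
so that $W\le H$.

\begin{lemma}\label{LH}
$\E H\le36\,\E V$.
\end{lemma}

\begin{proof}
Put $\mu_j=M_jf_j/F_j=R_j/u_j$, and call level $j$ \emph{thin} if $N_j<\mu_j/2$. An item at a level $j$ that is not thin has weight at most $2u_j\le4\psi_j$. The total weight at any level $j$ is at most $R_j$. Hence
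\begin{equation}\label{H1}
H\le4V+\sum_jR_j\one{V\ge\psi_j}\,\one{j\text{ is thin}}.
\end{equation}

Fix $j$ and condition on $\max(\ell(a),j)$ for all $a$. This fixes $M_j$, $R_j$ and $\mu_j$. Generate each of the $M_j$ undetermined levels by a coin, which gives level $j$ with probability $f_j/F_j$, and an independent lower level to be used otherwise. Condition on these lower levels too.

Moving an item to level $j$ preserves the event $V\ge\psi_j$. Indeed, structures containing the item then have $\psi$-value at least $\psi_j$, and the others are unaffected. So this event is increasing in the coins, whereas thinness is decreasing. By Harris's inequality \cite{Har}, an increasing and a decreasing event in independent coins are negatively correlated. By the Chernoff bound, thinness has probability at most $e^{-\mu_j/8}$. Finally, $\mu_j\ge R_j/(2V)$ when $V\ge\psi_j$. The sum in \eqref{H1} therefore has expectation at most
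\[
\E\sum_jR_j\one{V\ge\psi_j}e^{-\mu_j/8}\le\E\sum_jR_je^{-R_j/(16V)}\le32\,\E V.
\]
The last step uses $ye^{-y}\le2\int_{y/2}^ye^{-z}\,dz$ and $R_{j+1}\ge2R_j$.
\end{proof}

For the second term, order the levels by virtual cost: write $i\prec j$ if $\psi_i<\psi_j$, or if $\psi_i=\psi_j$ and $i<j$. For irregular $F$ this need not be the natural order. Let $j_1\preceq\dots\preceq j_n$ be the levels of the items, and let $H_b$ be the largest weight at the levels $j_1,\dots,j_b$. We claim that
\begin{equation}\label{bottle}
\E\psi_{j_b}\le\E V,\qquad \E H_b\le36\,\E V.
\end{equation}
The left sides depend only on the joint distribution of the histogram and $\pi$. This distribution is unchanged if we let $\pi$ rank the items by $\prec$, breaking ties uniformly at random. With that choice every structure contains an item of rank at least $b$, so $V\ge\psi_{j_b}$ and hence $H_b\le H$. This proves \eqref{bottle}. We now return to the independent $\pi$.

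To get from rank $b$ to rank $b+1$, let $K_j=|\{a:\ell(a)\prec j\}|$ and define the events
\[
D_j=\{K_j=b,\ N_j\ge1\},\qquad B_j=\{K_j=b-1,\ N_j\ge1\}.
\]
The $D_j$ are disjoint, and one of them occurs exactly when $j_{b+1}\ne j_b$. Thus
\begin{equation}\label{wb}
w_{b+1}\le H_b+\sum_j\one{D_j}\frac{2^jM_j}{N_j}.
\end{equation}
On $B_j$ we have $j_b=j$, so by \eqref{bottle},
\begin{equation}\label{Bsum}
\sum_j\psi_j\Pr(B_j)\le\E V.
\end{equation}

Let $D_j^-$ be the part of $D_j$ on which all $b$ items counted by $K_j$ have levels less than $j$. Put $D_j^+=D_j\setminus D_j^-$ and
\[
\Delta^\pm=\sum_j2^j\Pr(D_j^\pm).
\]
On $D_j^+$ we have $\psi_{j_b}\ge2^{j+1}$ by \eqref{upsi}. Hence
\begin{equation}\label{Dplus}
\Delta^+\le\tfrac12\E V.
\end{equation}
Finally write $M_j=M_j^{\prec}+M_j^{\succeq}$, according to whether the level of the item counted precedes $j$ in the order $\prec$.

\begin{lemma}\label{Lnext}
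We have
\[
\E\sum_j\one{D_j}\frac{2^jM_j^\prec}{N_j}\le4\,\E V,
\qquad
\E\sum_j\one{D_j^\pm}\frac{2^jM_j^\succeq}{N_j}\le6\Delta^\pm.
\]
\end{lemma}

\begin{proof}
On $D_j$, any raise to level $j$ has $1/N_j\le2/N'_j$. Raising an item counted by $M_j^\prec$ takes $D_j$ into $B_j$. By \eqref{change}, the $j$th term of the first sum thus has expectation at most $2u_j\Pr(B_j)\le4\psi_j\Pr(B_j)$. Now use \eqref{Bsum}.

Raising an item counted by $M_j^\succeq$ preserves each of $D_j^\pm$. By \eqref{change1}, the $j$th term of the second sum has expectation at most
\[
2\cdot2^j\Pr(D_j^\pm)\sum_{i\le j,\ i\succeq j}\frac{f_i}{f_j}.
\]
If $i<j$ and $i\succ j$, then by \eqref{upsi},
\[
f_i\le2^iF_i/\psi_i\le2^iF_j/\psi_j\le2^{i-j+1}f_j.
\]
So the last sum is at most $3$.
\end{proof}

By \eqref{bottle}, \eqref{wb} and Lemma~\ref{Lnext}, $\E w_{b+1}\le40\,\E V+6(\Delta^++\Delta^-)$. With Theorem~\ref{Tpay} and Lemma~\ref{LH}, this yields
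\begin{equation}\label{master}
\E\pay(\Mech)\le244\alpha\bigl(256\,\E V+6(\Delta^++\Delta^-)\bigr).
\end{equation}
Neither hypothesis of Theorem~\ref{Tmain} has been used so far.

\section{Proof of Theorem~\ref{Tmain}}\label{Spf}

Each hypothesis gives a way to bound the last term in \eqref{master}.

\begin{lemma}\label{Lcut}
We always have $\Delta^-\le2n\,\E V$. If there is a small cut, then $\Delta^-\le34\,\E V$.
\end{lemma}

\begin{proof}
Fix $j$ and put
\[
\theta=\sum_{i\prec j}f_i,\qquad
\theta_0=\sum_{i\prec j,\ i<j}f_i,\qquad
\eta=\frac{f_j}{1-\theta}.
\]
Since $b$ is independent of the costs,
\begin{align}
\Pr(D_j^-\mid b=r)&=\binom nr\theta_0^r(1-\theta)^{n-r}\bigl(1-(1-\eta)^{n-r}\bigr),\label{PD}\\
\Pr(B_j\mid b=r)&=\binom n{r-1}\theta^{r-1}(1-\theta)^{n-r+1}\bigl(1-(1-\eta)^{n-r+1}\bigr).\notag
\end{align}
The first probability is at most $n\theta_0/(r(1-\theta))$ times the second. By \eqref{psi}, $\psi_j\ge2^j\bigl(1+\theta_0/(2(1-\theta))\bigr)$. As $\theta_0\le\theta$, it follows that
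\[
\frac{2^j\theta_0}{1-\theta}\le\frac{\psi_j\theta_0}{1-\theta+\theta_0/2}
\le\frac{\psi_j\theta}{1-\theta/2}\le2\theta\psi_j.
\]
Therefore
\begin{equation}\label{ratio}
2^j\Pr(D_j^-\mid b=r)\le\frac{2n\theta}r\,\psi_j\Pr(B_j\mid b=r).
\end{equation}
With \eqref{Bsum}, this proves the first claim.

Now take a small cut, enlarged if necessary to have exactly $\lambda=\lfloor2n/3\rfloor$ items. Since $n\ge2$, we have $\lambda\ge n/2$. Let $G_j$ be the event that $j$ is the $\prec$-first level occurring in the cut. These events are disjoint, and $V\ge\psi_j\ge2^j$ on $G_j$. Thus
\begin{equation}\label{G}
\sum_j2^j\Pr(G_j)\le\E V,\qquad
\Pr(G_j)=(1-\theta)^\lambda\bigl(1-(1-\eta)^\lambda\bigr).
\end{equation}

If $r\ge n\theta/16$, the factor $2n\theta/r$ in \eqref{ratio} is at most $32$. If $r<n\theta/16$, then
\begin{align*}
\binom nr\theta^r(1-\theta)^{n-\lambda-r}
&\le\Bigl(\frac{en\theta}r\Bigr)^re^{-\theta(n/3-r)}\\
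&\le\exp\Bigl(n\theta\Bigl(\frac{\ln(16e)+1}{16}-\frac13\Bigr)\Bigr)\le1,
\end{align*}
because $(en\theta/r)^r$ increases for $r\le n\theta$. Also $1-(1-\eta)^{n-r}\le2(1-(1-\eta)^\lambda)$, since $n-r\le2\lambda$. So in this case \eqref{PD} is at most $2\Pr(G_j)$. Averaging over $b$,
\[
2^j\Pr(D_j^-)\le32\psi_j\Pr(B_j)+2\cdot2^j\Pr(G_j).
\]
Sum over $j$, using \eqref{Bsum} and \eqref{G}.
\end{proof}

\begin{lemma}\label{Lreg}
If $F$ is regular, then $\Delta^++\Delta^-\le2\OPT(F)$.
\end{lemma}

\begin{proof}
By \eqref{myerson}, $\psi_j$ is the mean of $\varphi(c)$ given that $c$ has level $j$. The only exception is the top level of a bounded support, where $\psi_j$ may be larger. Hence $\psi_j$ is nondecreasing, and $\prec$ is the natural order. Writing $c_{(r)}$ for the $r$th smallest cost, we get
\[
\Delta^++\Delta^-\le\E2^{j_{b+1}}\le2\,\E c_{(b+1)}.
\]
Given $c_{(r+1)}=x$, the $r$ smaller costs are distributed as an independent sample from $F$ conditioned to be at most $x$. By \eqref{myerson}, their mean virtual cost is $x$. None of them has virtual cost above $\varphi(c_{(r)})$, so $\E c_{(r+1)}\le\E\varphi(c_{(r)})$. Finally, ranking the items by cost as in the proof of \eqref{bottle} shows that
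\[
\E\varphi(c_{(b)})\le\E\min_{S\in\cS}\sum_{a\in S}\varphi(c(a)),
\]
which is at most $\OPT(F)$ by Lemma~\ref{Lopt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Use \eqref{master} and $\E V\le2\OPT(F)$. In case (i) apply \eqref{Dplus} and Lemma~\ref{Lcut}, and in case (ii) apply Lemma~\ref{Lreg}. For \eqref{additive}, note that $\Delta^++\Delta^-\le\E2^{j_{b+1}}\le2\,\E\max_ac(a)$.
\end{proof}

\begin{remark}
Suppose that the costs are i.i.d.\ only conditionally on an unobserved state of the market. Averaging over the state shows that \eqref{main} still holds for a system with a small cut, even against a buyer who is told the state.
\end{remark}

\section{Systems without a small cut}\label{Sgeneral}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Tsqrt}]
Let tildes denote the weights of $\widetilde\Mech$. Since $\widetilde w\le\sqrt n\,w$, Lemma~\ref{LH} gives $\E\widetilde W\le36\sqrt n\,\E V$. As in \eqref{wb},
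\[
\sqrt{b/n}\;\widetilde w_{b+1}\le\sqrt n\,H_b+\sum_j\one{D_j}\frac{2^j\sqrt{bM_j}}{N_j}.
\]
On $D_j^+$ we use $\sqrt{bM_j}\le\sqrt n\,M_j$. On $D_j^-$ we have $b=M_j^\prec$, so
\[
\sqrt{bM_j}\le\tfrac12\bigl(\sqrt n\,b+M_j/\sqrt n\bigr)
\le\sqrt n\,M_j^\prec+M_j^\succeq/\sqrt n.
\]
Hence \eqref{bottle}, Lemma~\ref{Lnext}, \eqref{Dplus} and the first part of Lemma~\ref{Lcut} give
\[
\E\bigl(\sqrt{b/n}\;\widetilde w_{b+1}\bigr)
\le\sqrt n\,(40\,\E V+6\Delta^+)+\frac{6\Delta^-}{\sqrt n}\le55\sqrt n\,\E V.
\]
Now \eqref{sqrtup} follows from Theorem~\ref{Tpay} and Lemma~\ref{Lopt}.
\end{proof}

For the lower bound we use two distributions. The profiles typical of the first are very rare under the second, but account for most of the payment there, and the two distributions call for different purchases on these profiles.

\begin{proof}[Proof of the lower bound in Theorem~\ref{Tsqrt}]
Let $k=\lfloor\log_2\sqrt n\rfloor$ and $\delta=2^{-n}$. Let $F^{(1)}$ put mass $2/n$ on each of $1,2,\dots,2^{k-1}$, and the rest on $2^k$. Let $F^{(2)}$ be the equal mixture of $F^{(1)}$ and a point mass at $\delta$.

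The second-price auction shows that
\[
\OPT(F^{(1)})\le\E c_{(2)}\le1+\sum_{i\ge0}2^i(2i+3)e^{-(i+1)}=:C_1<\infty.
\]
Here we used $\Pr(\operatorname{Bin}(n,q)\le1)\le(1+nq)e^{-nq/2}$ with $q=2(i+1)/n$. Under $F^{(2)}$, an informed buyer can offer $\delta$ to the first $n-1$ sellers in turn, and pay $2^k$ to the last seller if they all refuse. Hence
\[
\OPT(F^{(2)})\le\delta+2^k2^{-(n-1)}\le3\cdot2^{k-n}.
\]

Fix a truthful mechanism. Let $\sigma$ be the probability, under $F^{(1)}$, that it buys some item of cost less than $2^k$. Since utilities are nonnegative, its expected payment under $F^{(1)}$ is at least $(1-\sigma)2^k$.

Let $y_a(i)$ be the probability that $a$ is bought when it bids $2^i$ and the other bids are drawn from $F^{(1)}$. Let $U_a$ be its expected truthful utility against such bids when its cost is $\delta$. Truthfulness gives $U_a\ge(2^i-\delta)y_a(i)\ge2^{i-1}y_a(i)$. Therefore
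\[
\sigma\le\frac2n\sum_a\sum_{i=0}^{k-1}y_a(i)\le\frac8n\sum_aU_a.
\]
Under $F^{(2)}$, each seller is the only one with cost $\delta$ with probability $2^{-n}$. So the expected payment is at least $2^{-n}\sum_aU_a\ge2^{-n}\sigma n/8$.

The two ratios are thus at least $(1-\sigma)2^k/C_1$ and $\sigma n/(24\cdot2^k)$. Since $\sqrt n/2<2^k\le\sqrt n$, one of them is at least $c_0\sqrt n$.
\end{proof}

\section{Examples}\label{SEx}

\begin{example}[Uniform costs]
For $U(0,d)$ costs we have $\varphi(x)=2x$. Lemma~\ref{Lopt} gives $\OPT(F)\ge2\,\E c^*$, where $c^*$ is the minimum cost of a structure. So the factor two in \cite{JS} cannot be avoided by any truthful mechanism. As noted in \cite{JS}, it is attained in every system by capping the VCG payments at $d$, which requires knowing $d$. The mechanism $\Mech$ with $\alpha=1$ pays $O(\E c^*)$ in every monopoly-free system without this knowledge.

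For the two routes in the introduction, the difference of the route costs has variance $m/6$. The uncapped VCG auction therefore pays asymptotically $m^{3/2}/\sqrt{3\pi}$, whereas $\OPT(F)\le m$. Both hypotheses of Theorem~\ref{Tmain} hold here.
\end{example}

\begin{example}[Rare events]\label{Erare}
Join $s$ to $t$ by $m\ge3$ parallel edges and by one path of $m$ edges. The parallel edges and one edge of the path form a small cut. Let each cost be $2^{-m}$ or $1$ with equal probability. Offering $2^{-m}$ in turn to all but one of the parallel edges, and $1$ to the last if necessary, shows that $\OPT(F)\le3\cdot2^{-m}$.

The VCG auction pays $1$ whenever exactly one parallel edge is cheap and the long path has an expensive edge. This has probability at least $m2^{-m-1}$, so VCG loses a factor of at least $m/6$, linear in the number of items.

The weights \eqref{weight} avoid this loss. Typically about $m/2$ edges of the long path are cheap. If the cheap parallel edge raised its bid to an intermediate level $j$, it would be alone there, with weight of order $2^jm$, while the expensive edges have weights of order $1$. Intermediate levels therefore contribute only $O(1/m)$ to its price.
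\end{example}

\begin{example}[Different distributions]
The assumption of a common distribution is needed. Take three items, of which either of the first two suffices and the third is useless, so that there is a small cut. On the bids $(1,1,1)$ a truthful mechanism buys one of the useful items, say the first, with probability at least $1/2$. When the costs are $(\delta,1,1)$, it must then pay the first seller at least $(1-\delta)/2$ in expectation. A buyer who knows these three degenerate distributions pays $\delta$.
\end{example}

\begin{thebibliography}{CFMS09}

\bibitem[AT07]{AT}
A.~Archer and \'E.~Tardos, \emph{Frugal path mechanisms}, ACM Trans. Algorithms \textbf{3} (2007).

\bibitem[BHM25]{BHM}
D.~Bergemann, T.~Heumann and S.~Morris, \emph{Procurement without priors: a simple mechanism and its notable performance}, arXiv:2512.09129.

\bibitem[BK96]{BK}
J.~Bulow and P.~Klemperer, \emph{Auctions versus negotiations}, Amer. Econom. Rev. \textbf{86} (1996), 180--194.

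\bibitem[CFHK08]{CFHK}
M.~Cary, A.~Flaxman, J.~Hartline and A.~Karlin, \emph{Auctions for structured procurement}, Proc. SODA 2008.

\bibitem[CFMS09]{CFMS}
P.~Chebolu, A.~Frieze, P.~Melsted and G.~B. Sorkin, \emph{Average-case analyses of Vickrey costs}, Proc. APPROX--RANDOM 2009.

\bibitem[CEGP10]{CEGP}
N.~Chen, E.~Elkind, N.~Gravin and F.~Petrov, \emph{Frugal mechanism design via spectral techniques}, Proc. FOCS 2010.

\bibitem[DHY12]{DHY}
N.~R. Devanur, J.~D. Hartline and Q.~Yan, \emph{Envy freedom and prior-free mechanism design}, arXiv:1212.3741.

\bibitem[DRY10]{DRY}
P.~Dhangwatnotai, T.~Roughgarden and Q.~Yan, \emph{Revenue maximization with a single sample}, Proc. ACM EC 2010, 129--138.

\bibitem[ESS04]{ESS}
E.~Elkind, A.~Sahai and K.~Steiglitz, \emph{Frugality in path auctions}, Proc. SODA 2004.

\bibitem[HH11]{HH}
B.~Q. Ha and J.~D. Hartline, \emph{Mechanism design via consensus estimates, cross checking, and profit extraction}, arXiv:1108.4744.

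\bibitem[Har60]{Har}
T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem[JS13]{JS}
S.~Janson and G.~B. Sorkin, \emph{VCG auction mechanism cost expectations and variances}, arXiv preprint, October 2013.

\bibitem[KKT05]{KKT}
A.~R. Karlin, D.~Kempe and T.~Tamir, \emph{Beyond VCG: frugality of truthful mechanisms}, Proc. FOCS 2005.

\bibitem[KSM10]{KSM}
D.~Kempe, M.~Salek and C.~Moore, \emph{Frugal and truthful auctions for vertex covers, flows, and cuts}, Proc. FOCS 2010; arXiv:0912.3310.

\bibitem[MS13]{MS}
H.~Minooei and C.~Swamy, \emph{Near-optimal and robust mechanism design for covering problems with correlated players}, arXiv:1311.6883.

\bibitem[Mye81]{Mye}
R.~B. Myerson, \emph{Optimal auction design}, Math. Oper. Res. \textbf{6} (1981), 58--73.

\bibitem[RS15]{RS}
T.~Roughgarden and O.~Schrijvers, \emph{Ironing in the dark}, arXiv:1511.06918.

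\end{thebibliography}

\end{document}
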